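\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\na}{\nabla}
\newcommand{\nr}{\Vert}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\te}{\theta}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[A short proof of some interpolating estimates]{A short proof of some interpolating estimates used in quantitative symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
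We give a short proof of the inequalities of Magnanini and Poggesi that control the oscillation of a function, on a domain with the cone property, by two Lebesgue norms of its gradient. We show that a slab around any level of the function has a weighted volume at least that of the cone, and then integrate over the levels. One argument covers all the exponents. Its constant is explicit, depends optimally on the volume of the domain, and corrects the one originally stated.
\par
As an application, we recover the two bounds through which these inequalities enter the stability theory of the Soap Bubble Theorem and of Serrin's problem.
\end{abstract}

\keywords{Interpolating estimates, oscillation, cone condition, quantitative symmetry}
\subjclass[2020]{Primary 35A23, 46E35; Secondary 35N25, 53A10}

\maketitle

\raggedbottom

\section{Introduction}

Throughout, $\Om$ is a bounded connected open subset of $\RR^N$, $N\ge 2$, and $\nr\cdot\nr_{p,\Om}$ is the $L^p$-norm for the probability measure $dx/|\Om|$. We write $\osc_\Om f=\sup_\Om f-\inf_\Om f$. We assume that each point of $\Om$ is the vertex of a cone contained in $\Om$, of fixed height $a$ and fixed volume $|\cC|$.

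The main result of Magnanini and Poggesi \cite[(1.1), Theorems 2.4 and 2.7]{MP} is the following set of inequalities, in which $N<q\le\infty$:
\begin{equation}
\label{main}
\osc_\Om f\le c\,\begin{cases}
\nr\na f\nr_{p,\Om} &\mbox{ if } \ N<p\le\infty,\\[2pt]
\nr\na f\nr_{N,\Om}\,\log\bigl(e\,\nr\na f\nr_{q,\Om}/\nr\na f\nr_{N,\Om}\bigr) &\mbox{ if } \ p=N,\\[2pt]
\nr\na f\nr_{p,\Om}^{\al}\,\nr\na f\nr_{q,\Om}^{1-\al} &\mbox{ if } \ 1\le p<N.
\end{cases}
\end{equation}
In Theorem \ref{thm:main} we prove \eqref{main} in this whole range, with
\begin{equation}
\label{constant}
\al=\frac{p\,(q-N)}{N\,(q-p)},\qquad
c=6\,\ka\,\frac{a\,|\Om|}{|\cC|},\qquad
\ka=\begin{cases}
\frac{p}{p-N} &\mbox{ if } \ p>N,\\[3pt]
\frac{q}{q-N} &\mbox{ if } \ p=N,\\[3pt]
\frac{N}{N-p}+\frac{N}{q-N} &\mbox{ if } \ p<N.
\end{cases}
\end{equation}
For infinite exponents, $\al$ and $\ka$ take their limiting values.

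The exponent $\al$ is that of \cite{MP}, but the constant is not, and it cannot be. The explicit bounds printed in Theorems 2.4 and 2.7 of \cite{MP} (we always refer to the arXiv version) fail for every $p>1$, as a linear function on a long domain shows. The same example shows that $c$ must grow linearly with $|\Om|$, as it does in \eqref{constant}; see Remark \ref{rem:constant}. Later restatements of the estimates let the constant depend on the diameter \cite[Section 6]{Po}, or assume a Poincar\'e inequality as well \cite[Appendix A]{GMPP}.

The argument in \cite{MP} compares $f(x)$ with the mean of $f$ on a cone by means of a Riesz potential. It then splits the potential at a radius, applies H\"older's inequality to each part, and minimizes in the radius, with separate discussions according to the value of $p$ and the position of the minimizer. A further step is needed to compare the means on different cones, and this is missing: \cite[Corollary 2.3]{MP} adds a constant to $f$ for that purpose, which leaves the estimate on the cone unchanged.

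Another route to \eqref{main} combines a Poincar\'e-type inequality with an $L^\infty$ bound of Gagliardo--Nirenberg or Brezis--Wainger type (see \cite{AF,BW,En}, and \cite[Theorem 2.3]{Ji} for a recent short proof of such a bound on extension domains). This route relies on the embedding theorems. It also brings in the Poincar\'e constant, which the cone and the size of $\Om$ do not control when $\Om$ has narrow necks \cite[Section 2]{Ru}.

Our proof uses no potentials, means, chains of cones or embedding theorems, and there is no parameter to optimize. We weight the volume by a function $\Phi(|\na f|)\ge 1$, and shorten each ray of a cone until its weighted mass equals the unweighted mass of the full ray. By Chebyshev's inequality, $f$ varies by at most a fixed amount $\delta$ along every shortened ray. Hence, for each value $t$ of $f$, the slab $\{|f-t|\le\delta\}$ has weighted volume at least $|\cC|$. An integration in $t$ then bounds the length of the range of $f$. The three lines of \eqref{main} come from evaluating one elementary integral. The only result we quote is the density of smooth functions \cite{MS}.

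Several ingredients are classical. Integration along the rays of a cone goes back to Sobolev, and is also the starting point of \cite{MP}. The estimate on a ray is an inequality of Carlson--Levin type, which we obtain by the simplest case of the Hardy--Littlewood rearrangement inequality. Integrals like \eqref{def-J} below occur in the work of Kauhanen, Koskela and Mal\'y \cite{KKM}. The integration over levels imitates the familiar bound for the diameter of a connected space in terms of its volume and that of its balls. Connectedness is used in a related way in Menne's oscillation estimates on varifolds \cite[Section 13]{Me}. We have not found the weighted shortening of rays, or the constant \eqref{constant}, in the literature.

Section \ref{sec:estimates} contains the proof. In Section \ref{sec:symmetry} we check that the corrected constant is enough for the applications in \cite{MP}.

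\section{Interpolating estimates from level slabs}
\label{sec:estimates}

Fix $a>0$ and $\te\in(0,\pi/2]$. A cone with vertex $x$, height $a$ and opening $\te$ is a set
$$
\cC_x=\{x+s\,\om:\ \om\in\cS,\ 0<s<a\},
$$
where $\cS$ is an open cap of angular radius $\te$ on the unit sphere. Its volume is $|\cC|=|\cS|\,a^N/N$. The \emph{$(\te,a)$-cone condition} requires that every $x\in\Om$ be the vertex of such a cone $\cC_x\subset\Om$. This is implied by the condition in \cite{MP}, which also involves the boundary points.

Let $\Phi:[0,\infty)\to[1,\infty)$ be a continuous non-decreasing function such that
\begin{equation}
\label{def-J}
J=\int_0^\infty\Phi(\la)^{-1/N}\,d\la<\infty.
\end{equation}

\subsection{A local estimate on cones}

\begin{lem}
\label{lem:slab}
Let $f\in C^1(\Om)$, $x\in\Om$ and $\cC_x\subset\Om$. Then the slab
$$
U=\{y\in\Om:\ |f(y)-f(x)|\le aJ\}
$$
satisfies $\int_U\Phi(|\na f|)\,dy\ge|\cC|$.
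\end{lem}

\begin{proof}
Fix $\om\in\cS$ and set $g(s)=|\na f(x+s\,\om)|$. Since $\Phi\ge1$, there is $\ell\in(0,a]$ such that
\begin{equation}
\label{stop}
\int_0^\ell\Phi(g(s))\,N s^{N-1}\,ds=a^N.
\end{equation}
For $\la>0$, let $E_\la=\{s\in(0,\ell):\ g(s)>\la\}$. As $s^{N-1}$ is increasing, and $\Phi(g)\ge\Phi(\la)$ on $E_\la$, we have
\begin{equation}
\label{cheb}
|E_\la|^N=\int_0^{|E_\la|}N s^{N-1}\,ds\le\int_{E_\la}N s^{N-1}\,ds\le\frac{a^N}{\Phi(\la)}.
\end{equation}
Therefore
$$
\int_0^\ell g(s)\,ds=\int_0^\infty|E_\la|\,d\la\le aJ,
$$
so that $x+s\,\om\in U$ for $0<s<\ell$. Now write $\int_U\Phi(|\na f|)\,dy$ in polar coordinates centered at $x$. By \eqref{stop}, the radial integral is at least $a^N/N$ for every $\om\in\cS$. Hence the total is at least $|\cS|\,a^N/N=|\cC|$.
\end{proof}

\subsection{Global estimates}

From now on, $\Om$ satisfies the $(\te,a)$-cone condition.

\begin{cor}
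\label{cor:osc}
For every $f\in C^1(\Om)$,
$$
\osc_\Om f\le\frac{2aJ}{|\cC|}\int_\Om\Phi(|\na f|)\,dy.
$$
\end{cor}

\begin{proof}
Since $\Om$ is connected, $f(\Om)$ is an interval of length $\osc_\Om f$. Lemma \ref{lem:slab} applies at each level $t\in f(\Om)$, so Tonelli's theorem gives
$$
|\cC|\,\osc_\Om f\le\int_\RR\left(\int_{\{|f-t|\le aJ\}}\Phi(|\na f|)\,dy\right)dt=2aJ\int_\Om\Phi(|\na f|)\,dy.\qedhere
$$
\end{proof}

\begin{thm}
\label{thm:main}
Let $\Om\subset\RR^N$ be a bounded domain satisfying the $(\te,a)$-cone condition. Let either $1\le p\le N<q\le\infty$ or $N<p=q\le\infty$.
\par
Then every $f\in W^{1,q}(\Om)$ has a bounded continuous representative, which satisfies \eqref{main} with $\al$ and $c$ given by \eqref{constant}. For constant $f$, the right-hand side of \eqref{main} is read as $0$.
\end{thm}

\begin{proof}
Assume that $f$ is not constant, and set $A=\nr\na f\nr_{p,\Om}$ and $B=\nr\na f\nr_{q,\Om}$, so that $0<A\le B$. Suppose first that $q<\infty$ and $f\in C^1(\Om)$, and choose
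$$
\Phi(\la)=\max\bigl\{1,\ (\la/A)^p,\ (\la/B)^q\bigr\}.
$$
Then $\int_\Om\Phi(|\na f|)\,dy\le3\,|\Om|$, and Corollary \ref{cor:osc} gives
$$
\osc_\Om f\le6\,\frac{a\,|\Om|}{|\cC|}\,J,\qquad
J=\int_0^\infty\min\bigl\{1,\ (A/\la)^{p/N},\ (B/\la)^{q/N}\bigr\}\,d\la.
$$

It remains to compute $J$. If $p=q>N$, then $J=\ka A$. If $p\le N$, the two powers cross at $T=A\,(B/A)^{q/(q-p)}\ge A$, and so
$$
J=A+\int_A^T(A/\la)^{p/N}\,d\la+\frac{N}{q-N}\,A\,(T/A)^{1-p/N}.
$$
For $p=N$, this equals $\ka A\log(eB/A)$. For $p<N$, the first two terms add up to at most $\int_0^T(A/\la)^{p/N}d\la=\frac{N}{N-p}\,A\,(T/A)^{1-p/N}$, whence
$$
J\le\ka A\,(T/A)^{1-p/N}=\ka\,A^\al B^{1-\al}.
$$
This proves \eqref{main} in the case considered.

For a general $f$ and $q<\infty$, we use the theorem of Meyers and Serrin \cite{MS}: on any open set, $C^\infty\cap W^{1,q}$ is dense in $W^{1,q}$. Take smooth $f_j\to f$ in $W^{1,q}(\Om)$. Since $\sup_\Om|v|\le\osc_\Om v+\nr v\nr_{q,\Om}$, the first line of \eqref{main}, applied with exponent $q$ to $v=f_j-f_k$, shows that $f_j$ converges uniformly. Thus $f$ has a bounded continuous representative, and \eqref{main} passes to the limit. Finally, the case $q=\infty$ follows by letting $q\to\infty$, because the norms, $\al$ and $\ka$ all converge.
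\end{proof}

If $f$ extends continuously to $\ol\Om$, then $\osc_\Om f=\max_{\ol\Om}f-\min_{\ol\Om}f$, which is the left-hand side used in \cite{MP}. Such an extension need not exist under the cone condition, as a slit disk shows.

\subsection{Two complements}

Neither of the following remarks is needed for the proof above.

\begin{rem}[On the constant]
\label{rem:constant}
Let $\Om_L$ be the union of the open balls of radius $a$ centered on a segment of length $L$ of the $x_1$-axis. If $|x-x_0|\le a$, the cone with vertex $x$, height $a$, opening $\pi/4$ and axis pointing to $x_0$ lies in $B_a(x_0)$. Hence $\Om_L$ satisfies the $(\pi/4,a)$-cone condition, also in the sense of \cite{MP}.

For $f(x)=x_1$, all the norms of $\na f$ equal $1$. So any constant for which one line of \eqref{main} holds on $\Om_L$ satisfies
$$
c\ge\osc_{\Om_L}f=L+2a\ge\frac{|\Om_L|}{(2a)^{N-1}}.
$$
The constant \eqref{constant} is a multiple of $|\Om|/a^{N-1}$, so its dependence on $|\Om|$ and $a$ is optimal.

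For $p\ne N$, the constant printed in \cite[Theorems 2.4 and 2.7]{MP} has the form $k(N,p,q,\te)\,a^{1-N/p}\,|\Om|^{1/p}$. Theorem \ref{thm:main} confirms it for $p=1$, and letting $L\to\infty$ disproves it for $p>1$. For $p=N$, the printed bound contains, for this $f$, the factor $\log\bigl[(|\Om_L|/a^N)^{1/q-1/N}\bigr]$, which is negative for large $L$.
\end{rem}

\begin{rem}[On the logarithm]
For $p=N$, the logarithm in \eqref{main} can be raised to the power $1-1/N$ of Brezis and Wainger \cite{BW}, if $c$ is doubled. Indeed, in Lemma \ref{lem:slab} and Corollary \ref{cor:osc}, the number $aJ$ may be replaced by any bound for $\int_0^\ell g\,ds$ that follows from \eqref{stop}. Let $q<\infty$, take $\Phi$ as in the proof of Theorem \ref{thm:main}, extend $g$ by zero beyond $\ell$, and set $\si=a\,(A/B)^\ka\le a$. By \eqref{cheb},
$$
\int_0^\si g\,ds\le\int_0^\infty\min\bigl\{\si,\ a\,(B/\la)^{q/N}\bigr\}\,d\la=\ka\,aA.
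$$
By H\"older's inequality and \eqref{stop},
$$
\int_\si^a g\,ds\le\left(\int_0^\ell g^Ns^{N-1}\,ds\right)^{1/N}\left(\log\frac a\si\right)^{1-1/N}\le aA\left(\ka\log\frac BA\right)^{1-1/N}.
$$
The sum is at most $2\ka\,aA\,[\log(eB/A)]^{1-1/N}$, and the rest of the proof is unchanged.
\end{rem}

\section{Application to quantitative symmetry}
\label{sec:symmetry}

Let the boundary $\Ga$ of $\Om$ be of class $C^2$. Denote by $d_\Om$ the diameter of $\Om$, and by $r_i$ the radius of its uniform interior sphere condition. Let $u\in C^1(\ol\Om)\cap C^2(\Om)$ solve $\Delta u=N$ in $\Om$, $u=0$ on $\Ga$. For $z\in\Om$, set
$$
h(x)=\frac{|x-z|^2}{2}-u(x),\qquad\rho_i=\min_{x\in\Ga}|x-z|,\qquad\rho_e=\max_{x\in\Ga}|x-z|.
$$
The difference $\rho_e-\rho_i$ measures how far $\Ga$ is from a sphere centered at $z$.

\begin{cor}
\label{cor:symmetry}
The following bounds hold with constants $c=c(N,p,q,r_i,d_\Om)$.
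\begin{enumerate}[(i)]
\item For $p$ and $q$ as in Theorem \ref{thm:main}, $\rho_e-\rho_i$ is at most the right-hand side of \eqref{main} with $f=h$.
\item If $z$ is a minimum point of $u$, $1\le p<N<q\le\infty$ and $h\in W^{2,q}(\Om)$, then
$$
\nr\na h\nr_{\infty,\Om}\le c\,\nr\na^2h\nr_{p,\Om}^{\al}\,\nr\na^2h\nr_{q,\Om}^{1-\al}.
$$
\end{enumerate}
\end{cor}

\begin{proof}
Each point of $\Om$ lies in a ball of radius $r_i$ contained in $\Om$. As in Remark \ref{rem:constant}, the $(\pi/4,r_i)$-cone condition follows. Thus $a\,|\Om|/|\cC|$ is at most a dimensional multiple of $d_\Om^N/r_i^{N-1}$.

(i) Since $u=0$ on $\Ga$ and $\rho_e\ge r_i$, we have
$$
\osc_\Om h\ge\frac{\rho_e^2-\rho_i^2}{2}\ge\frac{r_i}{2}\,(\rho_e-\rho_i),
$$
and we apply Theorem \ref{thm:main} to $h$.

(ii) For a unit vector $\xi$, the function $f=\xi\cdot\na h$ vanishes at $z$, so $|f|\le\osc_\Om f$. Moreover, $|\na f|\le|\na^2h|$. We apply Theorem \ref{thm:main} to $f$ and take the supremum over $\xi$.
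\end{proof}

\begin{rem}
These are Lemma 3.2 and Corollary 3.6 of \cite{MP}, with a dependence on $d_\Om$ in the constants. The stability results for the Soap Bubble Theorem and Serrin's problem in \cite[Theorems 3.9 and 4.4]{MP} use \eqref{main} only through these two bounds, and their constants already depend on $d_\Om$. The correction in Remark \ref{rem:constant} therefore does not affect them. Optimal profiles for the Soap Bubble Theorem have since been obtained by Gon\c{c}alves da Silva and Poggesi \cite{GP}.
\end{rem}

\end{document}
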